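\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\Jac}{\operatorname{Jac}}

\begin{document}
\title{A short proof that $J=J^\star$ for dissipative H\'enon maps\\ with small Jacobian and hyperbolic $J^\star$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Guerini and Peters proved that the Julia sets $J$ and $J^\star$ of a complex H\'enon map of degree $d$ coincide if the map is hyperbolic on $J^\star$ and its Jacobian has modulus less than $d^{-2}$. We give a short proof, valid up to $d^{-1}$. It takes place in the stable manifold of a single saddle point, and uses neither laminar currents nor Wiman's theorem.

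The same method gives $J=J^\star$ for all quasi-contracting maps whose Jacobian has modulus less than $d^{-1}$. This covers quasi-hyperbolic maps, and maps with a dominated splitting on $J^\star$.
\end{abstract}

\section{Introduction}

A complex H\'enon map $f$ has two Julia sets. One is $J=J^+\cap J^-$, where neither the forward nor the backward iterates are normal. The other is the support $J^\star$ of the equilibrium measure, which is also the closure of the saddle points \cite{BLS}. One always has $J^\star\subset J$, and equality is an open problem in general. Bedford and Smillie \cite{BS1} proved equality when $J$ is a hyperbolic set.

Forn\ae ss \cite{F} stated that hyperbolicity of $J^\star$ suffices, but his argument has a gap. Guerini and Peters \cite{GP} proved the statement for \emph{substantially dissipative} maps, those with $|\Jac f|<d^{-2}$, where $d=\deg f$. They use Wiman's theorem to bound the degrees of the stable manifolds in a large bidisk, and Pesin boxes and convergence of currents to locate points of $J^\star$. Dujardin \cite{D} then removed the condition on the Jacobian. His proof relies on an ergodic closing lemma, shadowing, laminar currents and the theory of stable connectivity. The shortcut for substantially dissipative maps in \cite[Remark 3.1]{D} still needs the closing lemma, shadowing and Wiman's theorem.

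We give a proof of the theorem of Guerini and Peters that needs none of these tools, and allows a larger Jacobian.

\begin{theorem}\label{main}
Let $f$ be a H\'enon map of degree $d$ with $|\Jac f|\le 1/d$, for instance a substantially dissipative one. If $f$ is uniformly hyperbolic on $J^\star$, then $J=J^\star$.
\end{theorem}

This statement is contained in Dujardin's theorem, which we do not recover for larger Jacobians; our contribution is the proof. Unlike \cite{D}, the method also applies under the weaker hypotheses considered in \cite{GP}.

\begin{theorem}\label{quasi}
Let $f$ be a quasi-contracting H\'enon map of degree $d$ with $|\Jac f|<1/d$. Then $J=J^\star$.
\end{theorem}

\begin{corollary}\label{cor}
Suppose that $|\Jac f|<1/d$, and that $f$ is quasi-hyperbolic or has a dominated splitting on $J^\star$. Then $J=J^\star$.
\end{corollary}

The corollary is proved in \cite{GP} for $|\Jac f|<d^{-2}$; see also \cite{LP2} for dominated splittings on $J$. To our knowledge the larger range is new.

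The proof of Theorem \ref{main} goes as follows. Approximate a point of $J\setminus J^\star$ by points of one stable manifold $W^s(p)\simeq\C$, and around each of them take the largest round disk that avoids $J^\star$. In the limit we get a round disk on which the Green's function $G^-$ vanishes, and which touches $J^\star$ at a point $q$. Because the disk is round, $G^-$ grows at most linearly at $q$. The stable direction at $q$ is then expanded by at most $Cd^n$ under $f^{-n}$, which is too slow for the Jacobian.

The plan of producing a stable disk on which $G^-$ vanishes, and then excluding it, comes from \cite{F} and is shared by \cite{GP} and \cite{D}. Comparing the growth of $G^-$ on a stable manifold with the Jacobian is the idea behind the use of Wiman's theorem in \cite{DL,LP1,GP}, and linear growth is used to identify multipliers at smooth boundary points in \cite{BK}. What we add is the choice of the largest round disk, which supplies the vanishing disk and the point of linear growth together.

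Section \ref{sec:background} collects the standard facts that we use, and section \ref{sec:green} contains two lemmas valid for all H\'enon maps. Theorem \ref{main} is proved in section \ref{sec:proof}. Section \ref{sec:quasi}, which is not needed for Theorem \ref{main}, proves Theorem \ref{quasi} and its corollary.

\section{H\'enon maps and stable manifolds}\label{sec:background}

We write $D(a,r)$ for an open disk in $\C$, and $\D_r=D(0,r)$, $\D=\D_1$.

\medskip
\noindent{\bf H\'enon maps.} Let $f$ be a finite composition of maps $(x,y)\mapsto(P(x)-by,x)$, with $P$ a polynomial of degree at least $2$ and $b\ne0$. Let $d$ be its degree and $\delta=\Jac f$ its constant Jacobian. The sets $K^\pm$ consist of the points with bounded forward, respectively backward, orbit, and $J^\pm=\partial K^\pm$. The Green's functions are $G^\pm=\lim d^{-n}\log^+\|f^{\pm n}\|$. We use the following facts.

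\begin{enumerate}
\item[(a)] The functions $G^\pm\geq0$ are continuous and plurisubharmonic, vanish exactly on $K^\pm$, and satisfy $G^\pm\circ f^{\pm1}=d\,G^\pm$. For each $C\ge0$ the set $K^+\cap\{G^-\le C\}$ is bounded \cite{BS1}.
\item[(b)] The support $J^\star$ of $\mu=dd^cG^+\wedge dd^cG^-$ is a compact invariant subset of $J$. It is the closure of the set of saddle points \cite{BS1,BLS}.
\item[(c)] For every saddle point $p$, the closure of $W^s(p)$ is $J^+$ \cite[Theorem 1]{BS2}.
\item[(d)] The product $dd^cu\wedge dd^cv$ of continuous plurisubharmonic functions is weakly continuous under locally uniform convergence of $u$ and $v$ \cite{BT}.
\end{enumerate}

\noindent{\bf One stable manifold.} Fix a saddle point $p$. Passing to an iterate changes neither $J$ nor $J^\star$, and preserves the hypotheses of our results (for quasi-contraction see \cite[Proposition 1.3]{BS8}). So we assume that $f(p)=p$, with multipliers $|\lambda|<1<|\sigma|$. Let $\psi,\psi^u:\C\to\C^2$ be linearizing parametrizations of $W^s(p)$ and $W^u(p)$. These are injective holomorphic immersions sending $0$ to $p$, with
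\[
f(\psi(\zeta))=\psi(\lambda\zeta),\qquad f(\psi^u(\zeta))=\psi^u(\sigma\zeta).
\]
Throughout the paper we write
\[
g=G^-\circ\psi,\qquad S=\psi^{-1}(J^\star).
\]
The set $S$ is closed and contains $0$, and
\begin{equation}\label{scaling}
\lambda S=S,\qquad g(\lambda\zeta)=g(\zeta)/d .
\end{equation}

\noindent{\bf Hyperbolicity.} The map $f$ is \emph{uniformly hyperbolic on $J^\star$} if over $J^\star$ there is a continuous invariant splitting $E^s\oplus E^u$ into complex lines, such that $\|Df^n|_{E^s}\|\le C\tau^n$ and $\|Df^n|_{E^u}\|\ge C^{-1}\tau^{-n}$ for some $\tau<1$ and all $n\geq0$. The angle between the two lines is bounded below, so the product of these two norms is comparable to $|\delta|^n$. Hence, with a new constant $C$,
\begin{equation}\label{rate}
\|Df^n|_{E^s}\|\le C\theta^n,\qquad \theta=\tau|\delta|.
\end{equation}
The Stable Manifold Theorem \cite{HPS} gives local stable manifolds of uniform size, which are holomorphic because $f$ is. We use it in the following form.

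\begin{enumerate}
\item[(e)] There is an $\varepsilon>0$ such that for each $q\in J^\star$ there is an injective holomorphic map $\gamma$ from $\D$ to the ball $B(q,1)$, with $\gamma(0)=q$, $\gamma'(0)\in E^s_q$, $\|\gamma'(0)\|=4\varepsilon$ and $\operatorname{diam}f^n(\gamma(\D))\to0$.
\end{enumerate}

\section{The Green's function on a stable manifold}\label{sec:green}

The first lemma is known: it follows from \cite[Lemma 5.1]{DL}, which rests on the laminar structure found in \cite{BLS}; compare \cite[Proposition 5.4]{GP}. We prove it directly, by rescaling the measure $\mu$ near $p$.

\begin{lemma}\label{harmonic}
For every H\'enon map, $g$ is harmonic on $\C\setminus S$.
\end{lemma}

\begin{proof}
By \eqref{scaling} it suffices to work near $0$. Use $(x,y)\mapsto\psi^u(x)+\psi(y)-p$ as a chart at $p$. In this chart $G^-(0,y)=g(y)$, and $G^+(x,0)=g^+(x)$, where $g^+=G^+\circ\psi^u$. Since $f(x,0)=(\sigma x,0)$ and $f(0,y)=(0,\lambda y)$, on a small bidisk $\D_{2r}^2$ we can write
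\[
f(x,y)=\bigl(\sigma x\,(1+A(x,y)),\,B(x,y)\bigr),\qquad |A|\le C|y|,\quad |B|\le\kappa|y|,
\]
with $\kappa<1$. Shrink $r$ so that $Cr/(1-\kappa)\le1/2$.

For $(x,y)\in\D_r^2$ and $0\le k\le n$ let $(x_k,y_k)=f^k(\sigma^{-n}x,y)$. By induction on $k$ these points stay in $\D_{2r}^2$, with
\[
|y_k|\le\kappa^kr,\qquad x_k=\sigma^{k-n}x\prod_{j<k}\bigl(1+A(x_j,y_j)\bigr),
\]
where the product has modulus between $1/2$ and $2$. For fixed $j$ we have $(x_j,y_j)\to(0,\lambda^jy)$ as $n\to\infty$. Hence $(x_n,y_n)\to(c(y)x,0)$ uniformly, where $c(y)=\prod_{j\ge0}(1+A(0,\lambda^jy))$ is holomorphic and $|c|\ge1/2$. Therefore, uniformly on $\D_r^2$,
\[
d^nG^+(\sigma^{-n}x,y)\to g^+(c(y)x),\qquad G^-(\sigma^{-n}x,y)\to g(y).
\]

Let $U$ be a disk with $\overline U\subset\D_r\setminus S$. For large $n$ the set $(\sigma^{-n}\D_r)\times U$ misses $J^\star=\operatorname{supp}\mu$. By (d),
\[
dd^c\bigl[g^+(c(y)x)\bigr]\wedge dd^c\bigl[g(y)\bigr]=0\quad\text{on }\D_r\times U.
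\]
In the coordinates $(c(y)x,y)$ the left-hand side is the product of the measures $dd^cg^+$ and $dd^cg$, and the domain contains $\D_{r/2}\times U$. So either $g$ is harmonic on $U$, or $g^+$ is harmonic on $\D_{r/2}$. In the second case $g^+$ vanishes near $0$ by the minimum principle, and then everywhere, because $g^+(\sigma x)=d\,g^+(x)$. This puts $\psi^u(\C)$ in the bounded set $K^+\cap K^-$, contradicting Liouville's theorem.
\end{proof}

The second lemma takes the place of Wiman's theorem.

\begin{lemma}\label{linear}
Let $u$ be continuous and subharmonic on $\D_2$, with $0\le u\le M$ and $u=0$ on $\D$. Then $u(w)\le 2M|w-1|$ on $\D_2$.
\end{lemma}

\begin{proof}
On the annulus $1\le|w|<2$ the maximum principle gives $u(w)\le M\log|w|/\log2\le2M(|w|-1)$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

In this section $f$ is uniformly hyperbolic on $J^\star$, and $\varepsilon$ is as in (e).

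\begin{lemma}\label{koebe}
Let $a\in S$. Then $\psi'(a)\in E^s_{\psi(a)}$. If $t=\|(\zeta-a)\psi'(a)\|<\varepsilon$, then $\|\psi(\zeta)-\psi(a)\|\le t/\varepsilon$.
\end{lemma}

\begin{proof}
Take $\gamma$ as in (e) for $q=\psi(a)$. The disks $f^n(\gamma(\D))$ shrink to $p$, so for large $n$ they lie in the local stable manifold of $p$. Hence $\gamma=\psi\circ h$, where $h:\D\to\C$ is univalent and $h(0)=a$. The identity $\gamma'(0)=h'(0)\psi'(a)$ gives the first claim, and shows that $|h'(0)|=4\varepsilon/\|\psi'(a)\|$. By Koebe's $1/4$-theorem, $h(\D)$ contains $D(a,\varepsilon/\|\psi'(a)\|)$. So $\psi$ maps this disk into $B(q,1)$, and the Schwarz lemma gives the second claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $z\in J\setminus J^\star$. By (c) there are $\zeta_k\in\C$ with $\psi(\zeta_k)\to z$. Since $z\in K^-$, we have $g(\zeta_k)\to0$. Let $a_k$ be a point of $S$ nearest to $\zeta_k$, and put
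\[
v_k=(a_k-\zeta_k)\,\psi'(a_k)\in E^s_{\psi(a_k)}.
\]
If a subsequence of $(v_k)$ tended to $0$, Lemma \ref{koebe} would give $z\in J^\star$. So, after discarding finitely many terms, $\|v_k\|\ge\eta$ for some $\eta\in(0,\varepsilon/3)$.

Replace the pair $(\zeta_k,a_k)$ by $(\lambda\zeta_k,\lambda a_k)$. By \eqref{scaling}, $a_k$ is still a point of $S$ nearest to $\zeta_k$, and $g(\zeta_k)$ does not increase. The vector $v_k$ is replaced by $Df(v_k)$. As $E^s$ is contracted, we can repeat this, for each $k$, until $\|v_k\|$ first drops below $\eta$. We then have
\[
g(\zeta_k)\to0,\qquad m\eta\le\|v_k\|<\eta,
\]
where $m=\min_{J^\star}\|Df^{-1}\|^{-1}>0$.

Define $\phi_k:\D_2\to K^+$ by
\[
\phi_k(w)=\psi\bigl(\zeta_k+(a_k-\zeta_k)w\bigr),
\]
so that $\phi_k(1)=\psi(a_k)\in J^\star$ and $\phi_k'(1)=v_k$. On $\D_2$ we have $|w-1|\,\|v_k\|<\varepsilon$, so these maps are uniformly bounded by Lemma \ref{koebe}. A subsequence converges to a bounded holomorphic map $\phi:\D_2\to K^+$, with
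\[
q:=\phi(1)\in J^\star,\qquad v:=\phi'(1)\in E^s_q,\qquad v\ne0.
\]

The disk $D(\zeta_k,|a_k-\zeta_k|)$ misses $S$, so $G^-\circ\phi_k$ is harmonic on $\D$ by Lemma \ref{harmonic}. The limit $G^-\circ\phi$ is thus harmonic and non-negative on $\D$, and its value at $0$ is $\lim g(\zeta_k)=0$. Hence it vanishes on $\D$, and Lemma \ref{linear} gives a constant $M$ with
\[
G^-(\phi(w))\le 2M|w-1|\quad\text{on }\D_2.
\]
It follows that $f^{-n}\circ\phi$ maps $D(1,d^{-n})$ into the bounded set $K^+\cap\{G^-\le2M\}$. By Cauchy's estimate, $\|Df^{-n}_q(v)\|\le Rd^n$ with $R$ independent of $n$. Now \eqref{rate} yields
\[
\|v\|\le C\theta^n\,\|Df_q^{-n}(v)\|\le CR\,(\theta d)^n.
\]
Since $\theta d=\tau|\delta|d<1$, we conclude that $v=0$, a contradiction.
\end{proof}

\section{Quasi-contracting H\'enon maps}\label{sec:quasi}

For $a\in S$ let $r(a)>0$ be the radius with $\max_{|\zeta-a|\le r(a)}g(\zeta)=1$, and let
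\[
\Psi=\{\,w\mapsto\psi(a+bw)\ :\ a\in S,\ |b|=r(a)\,\}.
\]
The map $f$ is \emph{quasi-contracting} if $\Psi$ is a normal family, and \emph{quasi-hyperbolic} if $f$ and $f^{-1}$ are both quasi-contracting. This agrees with the definition of Bedford and Smillie. They allow normalized curves through the points of any dense invariant subset of $J^\star$, and show that the choice does not matter \cite[\S1, \S3]{BS8}. Our subset is $W^s(p)\cap J^\star$, which is dense by \cite{BLS}.

Assume that $f$ is quasi-contracting, so that the closure $\widehat\Psi$ of $\Psi$ is compact. Each $\phi\in\widehat\Psi$ satisfies
\begin{equation}\label{normalization}
\phi(0)\in J^\star,\qquad \max_{|w|\le1}G^-(\phi(w))=1.
\end{equation}
By the maximum principle there is a unique $\rho(\phi)\in(0,1)$ for which $\max_{|w|\le\rho(\phi)}G^-(\phi(w))=1/d$. Uniqueness makes $\rho$ continuous, so $0<\alpha\le\rho\le\beta<1$ on $\widehat\Psi$ for some constants $\alpha,\beta$. Put $T\phi(w)=f^{-1}(\phi(\rho(\phi)w))$. The map $T$ is continuous and sends $\Psi$ into $\Psi$, hence $\widehat\Psi$ into $\widehat\Psi$. Its iterates are
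\begin{equation}\label{iterates}
T^n\phi(w)=f^{-n}(\phi(\rho_nw)),\qquad \rho_n=\rho_n(\phi)=\prod_{j<n}\rho(T^j\phi)\le\beta^n.
\end{equation}

The next lemma combines the argument of section \ref{sec:proof} with the backward rescaling used at the end of \cite{GP}. Let $H=\{\operatorname{Re}w<0\}$.

\begin{lemma}\label{halfplane}
If $J\ne J^\star$, there is a non-empty compact set $Z\subset\widehat\Psi$ with $T(Z)=Z$, such that $G^-\circ\phi=0$ on $H$ for all $\phi\in Z$.
\end{lemma}

\begin{proof}
Choose $z$, $\zeta_k$ and $a_k$ as in the proof of Theorem \ref{main}, and let $t_k=|a_k-\zeta_k|/r(a_k)$. Since $\Psi$ is equicontinuous at $0$ and $z\notin J^\star$, we have $t_k\ge\eta>0$ for large $k$. Replacing $(\zeta_k,a_k)$ by $(\lambda\zeta_k,\lambda a_k)$ multiplies $t_k$ by $|\lambda|r(a_k)/r(\lambda a_k)$. By \eqref{scaling} this factor is a value of $\rho$, so it lies in $[\alpha,\beta]$. As before we can therefore arrange that $\alpha\eta\le t_k<\eta$, while still $g(\zeta_k)\to0$.

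The maps $\phi_k(w)=\psi(a_k+(a_k-\zeta_k)w/t_k)$ belong to $\Psi$. Pass to a subsequence with $\phi_k\to\phi_\infty$ and $t_k\to t>0$. By Lemma \ref{harmonic}, $G^-\circ\phi_\infty$ is harmonic on $D(-t,t)$. It vanishes at the center, hence on the whole disk. So $G^-\circ T^n\phi_\infty$ vanishes on $D(-t/\rho_n,t/\rho_n)$, and these disks exhaust $H$. Take for $Z$ the $\omega$-limit set of $\phi_\infty$ under $T$.
\end{proof}

Elements of $\widehat\Psi$ may have critical points; see \cite{BS8,BGS} for their structure. For elements of $Z$ we can rule out a critical point at the origin.

\begin{lemma}\label{immersed}
Every $\phi\in Z$ satisfies $\phi'(0)\ne0$.
\end{lemma}

\begin{proof}
By \eqref{normalization}, $\phi$ is not constant. We first show that it is injective near $0$. Choose a local coordinate $s$ at $0$ in which a non-constant component of $\phi-\phi(0)$ equals $s^k$. If injectivity fails in every neighborhood of $0$, the identity principle gives $\phi(\omega s)=\phi(s)$ for some $k$-th root of unity $\omega\ne1$. In the original coordinate, $\phi\circ\iota=\phi$ for a germ $\iota(w)=\omega w+O(w^2)$. If $\operatorname{Re}w\neq0$, then $\omega^jw\in H$ for some $j$, because $\sum_{j<k}\omega^jw=0$. For large $n$ we then have $\iota^j(\rho_nw)\in H$, and so $G^-(T^n\phi(w))=0$. Thus $G^-$ vanishes identically along any limit of the maps $T^n\phi$, contradicting \eqref{normalization}.

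Now suppose that $\phi'(0)=0$. The holomorphic map
\[
Q:\C^2\to\C^2,\qquad Q(w,w')=\frac{\phi(w)-\phi(w')}{w-w'},\quad Q(w,w)=\phi'(w),
\]
then has an isolated zero at the origin. By Rouch\'e's theorem in two variables, all nearby holomorphic maps have a zero. But $\phi$ is a limit of injective immersions, and for those the corresponding quotient has no zeros.
\end{proof}

\begin{proof}[Proof of Theorem \ref{quasi}]
Suppose that $J\ne J^\star$, and let $Z$ be as above. For $\phi\in Z$, Lemma \ref{linear} applied to $G^-(\phi((w-1)/3))$ gives $G^-(\phi(w))\le6|w|$ for $|w|<1/3$. By \eqref{normalization} this bound holds on all of $\overline\D$. The maximum of $G^-\circ\phi$ on $\{|w|\le\rho_n\}$ is $d^{-n}$, so
\[
d^{-n}/6\le\rho_n(\phi)\le\beta^n\qquad\text{for all }\phi\in Z,\ n\ge0.
\]

By Lemma \ref{immersed} and compactness, $\|\phi'(0)\|$ is bounded away from $0$ and $\infty$ on $Z$. For each $\phi\in Z$ choose an orthonormal basis whose first vector is parallel to $\phi'(0)$. By \eqref{iterates}, the derivative of $f^n$ at $T^n\phi(0)$ sends $(T^n\phi)'(0)$ to $\rho_n\phi'(0)$. In the chosen bases it is therefore triangular, with diagonal entries comparable in modulus to $\rho_n$ and $|\delta|^n/\rho_n$. Both are $O(\kappa^n)$, uniformly on $Z$, where $\kappa=\max(\beta,d|\delta|)<1$. Expanding the product of the $n$ triangular factors shows that the off-diagonal entry is $O(n\kappa^n)$.

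Since $T(Z)=Z$, the compact set $X=\{\phi(0):\phi\in Z\}$ is $f$-invariant, and $\|Df^N\|<1/2$ on $X$ for some $N$. So $f^N$ maps a small bounded neighborhood of $X$ into itself, and $X$ lies in the interior of $K^+$. This contradicts $X\subset J^\star\subset\partial K^+$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Quasi-hyperbolic maps are quasi-contracting by definition. Suppose that $f$ has a dominated splitting on $J^\star$, that is, a continuous invariant splitting $E^s\oplus E^c$ into complex lines with $\|Df^n|_{E^s}\|\le C\tau^n\|Df^n|_{E^c}\|$ for some $\tau<1$. The product of the two norms is comparable to $|\delta|^n$, so the estimate in \eqref{rate} holds with $\theta=(\tau|\delta|)^{1/2}<1$. The strong stable manifolds satisfy (e) (see \cite{HPS,LP2}), so Lemma \ref{koebe} remains valid. For $|\delta|\le d^{-2}$ we have $\theta d<1$, and the proof of Theorem \ref{main} applies unchanged.

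For the full range we check that $\Psi$ is normal. Let $\phi(w)=\psi(a+bw)$ belong to $\Psi$. It maps $\D$ into the bounded set $K^+\cap\{G^-\le1\}$, so $\|\phi'(0)\|\le R$ with $R$ independent of $\phi$. We have $f^n(\phi(w))=\psi(\lambda^na+\lambda^nbw)$, and
\[
\|\lambda^nbw\,\psi'(\lambda^na)\|=|w|\,\|Df^n(\phi'(0))\|\le CR\,\theta^n|w|.
\]
Given $L>0$, fix $n$ with $CR\theta^nL<\varepsilon$. By Lemma \ref{koebe}, the maps $f^n\circ\phi$ are uniformly bounded on $\D_L$, and hence so are the maps $\phi\in\Psi$. Thus $f$ is quasi-contracting, and Theorem \ref{quasi} applies.
\end{proof}

\begin{thebibliography}{BGS}

\bibitem[BGS]{BGS} E. Bedford, L. Guerini and J. Smillie, \emph{Hyperbolicity and quasi-hyperbolicity in polynomial diffeomorphisms of $\C^2$}, arXiv:1601.06268.

\bibitem[BK]{BK} E. Bedford and K. Kim, \emph{No smooth Julia sets for polynomial diffeomorphisms of $\C^2$ with positive entropy}, arXiv:1506.01456.

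\bibitem[BLS]{BLS} E. Bedford, M. Lyubich and J. Smillie, \emph{Polynomial diffeomorphisms of $\C^2$. IV: The measure of maximal entropy and laminar currents}, Invent. Math. 112 (1993), 77--125.

\bibitem[BS1]{BS1} E. Bedford and J. Smillie, \emph{Polynomial diffeomorphisms of $\C^2$: currents, equilibrium measure and hyperbolicity}, Invent. Math. 103 (1991), 69--99.

\bibitem[BS2]{BS2} E. Bedford and J. Smillie, \emph{Polynomial diffeomorphisms of $\C^2$. II: Stable manifolds and recurrence}, J. Amer. Math. Soc. 4 (1991), 657--679.

\bibitem[BS8]{BS8} E. Bedford and J. Smillie, \emph{Polynomial diffeomorphisms of $\C^2$. VIII: Quasi-expansion}, Amer. J. Math. 124 (2002), 221--271.

\bibitem[BT]{BT} E. Bedford and B. A. Taylor, \emph{The Dirichlet problem for a complex Monge--Amp\`ere equation}, Invent. Math. 37 (1976), 1--44.

\bibitem[D]{D} R. Dujardin, \emph{Saddle hyperbolicity implies hyperbolicity for polynomial automorphisms of $\C^2$}, Math. Res. Lett. 27 (2020); arXiv:1806.10917.

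\bibitem[DL]{DL} R. Dujardin and M. Lyubich, \emph{Stability and bifurcations for dissipative polynomial automorphisms of $\C^2$}, Invent. Math. 200 (2015), 439--511.

\bibitem[F]{F} J. E. Forn\ae ss, \emph{The Julia set of H\'enon maps}, Math. Ann. 334 (2006), 457--464.

\bibitem[GP]{GP} L. Guerini and H. Peters, \emph{Julia sets of complex H\'enon maps}, arXiv:1706.00220.

\bibitem[HPS]{HPS} M. Hirsch, C. Pugh and M. Shub, \emph{Invariant manifolds}, Lecture Notes in Math. 583, Springer, 1977.

\bibitem[LP1]{LP1} M. Lyubich and H. Peters, \emph{Classification of invariant Fatou components for dissipative H\'enon maps}, Geom. Funct. Anal. 24 (2014), 887--915.

\bibitem[LP2]{LP2} M. Lyubich and H. Peters, \emph{Structure of partially hyperbolic H\'enon maps}, arXiv:1712.05823.

\end{thebibliography}
\end{document}
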